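\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Residue determinants and the Hermite--Krichever covering\\ of an arbitrary elliptic finite-band operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
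Maier's Theorem L expresses the Hermite--Krichever covering of the Lam\'e equation through spectral polynomials that are found by elimination. Here the covering is given in closed form for every finite-band scalar differential operator with elliptic coefficients, of any order and with any configuration of poles. Its equation is a determinant, whose entries are read off from Frobenius series at the poles. In order two, all the formulas of Theorem L are extended to every elliptic finite-band potential, with exact multiplicities and with no genericity assumption. The twisted spectral polynomials are invariant factors of four symmetric matrices of residues, and the exponent of the Ansatz is a logarithmic derivative. For the Heun and Lam\'e equations the twisted spectral polynomials are shown to be Hankel determinants, and to have simple roots on all but finitely many elliptic curves.

\medskip\noindent\textbf{Keywords:} Lam\'e equation, Heun equation, finite-band operator, Hermite--Krichever Ansatz, hyperelliptic reduction, Hankel determinant
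\end{abstract}

\section{Introduction}

\subsection{Background}

When $\ell$ is a positive integer, the Floquet solutions of the Lam\'e equation
\begin{equation}\label{lame}
\psi''=[\ell(\ell+1)\wp(u)+B]\,\psi
\end{equation}
are parametrized by a hyperelliptic curve $\nu^2=L(B)$. The Hermite--Krichever Ansatz writes such a solution as $\re^{\kappa u}$ times a finite linear combination of derivatives of
\[
\Phi(u;\alpha)=\frac{\sigma(\alpha-u)}{\sigma(\alpha)\sigma(u)}\,\re^{\zeta(\alpha)u}.
\]
The map $(B,\nu)\mapsto(x_0,y_0):=(\wp(\alpha),\wp'(\alpha))$ is a covering of the elliptic curve. Together with $\kappa$ it determines the dispersion relation, and it reduces a hyperelliptic integral to an elliptic one.

Theorem L of Maier (2008) describes these functions for all $\ell$. With $N=\ell(\ell+1)/2$ and $\gamma=1,2,3$, it reads
\begin{equation}\label{thmL}
x_0=e_\gamma+\frac1{N^2}\frac{L_\gamma T_\gamma^2}{L_0T_0^2},\qquad
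y_0=\frac2{N^3}\frac{T_1T_2T_3}{L_0^2T_0^3}\,\nu,\qquad
\kappa=-\frac{N-1}{N}\frac{K}{L_0T_0}\,\nu.
\end{equation}
Here $L_0$ and $L_\gamma$ are the ordinary spectral polynomials of Types I and II, $T_0$ and $T_\gamma$ are the twisted ones, and $K$ is the theta-twisted one. (Maier writes $L^{\rm I},L^{\rm II},Lt^{\rm I},Lt^{\rm II},L\theta$.) The theorem concerns only equation \eqref{lame}, and it is not a closed formula: $T_0,\dots,T_3$ and $K$ must be obtained, for each $\ell$, by eliminating variables from systems of polynomial equations.

The closest later work is by Takemura (2005). For the Heun equation with integer parameters he justified the Ansatz, proved that $x_0$, $y_0/\nu$ and $\kappa/\nu$ are rational in $B$, introduced twisted and theta-twisted Heun polynomials, obtained theorems supporting the analogue of \eqref{thmL}, and worked out the cases of genus at most three. He subsequently allowed additional apparent singularities (Takemura 2009). The degree of the covering is well understood in order two. It belongs to the theory of tangential covers (Treibich \& Verdier 1990), and it was computed through the addition map by Lin \& Wang (2017) for the Lam\'e equation, by Chen, Kuo \& Lin (2019) for the Heun equation, and by Chou, Wang \& Wu (2026) for generalized Lam\'e equations with arbitrary poles. When every pole is of the simplest kind, with principal part $2/t^2$ in order two, the Lax pair of Krichever (1980) supplies a determinantal equation for the spectral curve. Particular operators of higher order were treated by Eilbeck, Enolski \& Previato (2007). We know of no earlier closed formula for the covering that allows poles of arbitrary strength.

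\subsection{Overview of results}

Let $H$ be a finite-band operator of order $r\ge2$ with elliptic coefficients. To each point $\beta$ of the elliptic curve we attach a square matrix, polynomial in $B$, which is built from finitely many Laurent coefficients at the poles of $H$. Let $D_\beta(B)$ be its determinant, made monic. \emph{Theorem A says that $D_\beta(B)=0$ is the equation of the covering, that the kernel of the matrix yields the Hermite--Krichever solution and its exponent, and that $\sum_i\kappa_i\,\rd\alpha_i=-\rd\log D_0$.} Nothing is assumed about the poles or the lattice, and the spectral curve may be singular.

In order two the matrix reduces to a bilinear form given by residues. \emph{Theorem B says that \eqref{thmL} holds for every elliptic finite-band potential, that $T_\gamma$ and $L_\gamma T_\gamma$ are the last two invariant factors of this form, and that $K$ is obtained from $L_0$ and $T_0$ by a differentiation and a division.} No elimination is needed at any stage.

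For the Heun equation the form splits into an even and an odd part. \emph{Theorem C says that each $T_\gamma$ is then a single Hankel determinant, and that its roots are simple except on finitely many curves.} In the Lam\'e case this determinant has order about $\ell/2$, and its entries come from one scalar recurrence. Thus the explicit formulas go beyond Theorem L even for equation \eqref{lame}.

Two known ideas lie behind the construction. One is that the line bundles composing a semistable bundle on an elliptic curve are detected by a determinant of cohomology; see Friedman, Morgan \& Witten (1999). The other is the use of Hankel determinants to test a relation in the group law, which goes back to Cayley; see Griffiths \& Harris (1978). What we add is an explicit local presentation of the determinant, and its consequences.

Section~\ref{sec:ops} fixes notation and treats large $B$. Theorems A, B and C are stated and proved in \S\S\,\ref{sec:matrix}, \ref{sec:two} and \ref{sec:heun}. Section~\ref{sec:end} records what is left open.

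\section{Finite-band operators on an elliptic curve}\label{sec:ops}

\subsection{Exponents and multipliers}

Let $\Lambda$ be a lattice and $E=\C/\Lambda$. Consider
\[
H=\partial^r+q_2(u)\,\partial^{r-2}+\dots+q_r(u),\qquad \partial=\rd/\rd u,\quad r\ge2,
\]
with elliptic coefficients, not all constant. It is \emph{finite-band} if it commutes with a differential operator $Q$ of order prime to $r$. We may take $Q$ monic, and by Schur's theorem its coefficients are differential polynomials in the $q_i$, hence elliptic. We use the following known fact (Etingof \& Rains 2011, \S\S\,2.1--2.4; for $r=2$, Gesztesy \& Weikard 1996): \emph{$H$ is finite-band if and only if, for every $B\in\C$, all solutions of $H\psi=B\psi$ are meromorphic on $\C$; the singular points are then regular.} From now on $H$ is finite-band.

Let $u_j$, $j=1,2,\dots$, represent the poles of $H$ in $E$, and write $t=u-u_j$. The exponents at $u_j$ are distinct integers $m_0<\dots<m_{r-1}$, independent of $B$, with sum $r(r-1)/2$. (Their dependence on $j$ is suppressed.) We have $m_0<0$, since otherwise the exponents would be $0,\dots,r-1$ and $u_j$ would be an ordinary point. By the indicial equation, $q_2=-rN_jt^{-2}+O(t^{-1})$, where
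\[
N_j=\frac1{2r}\sum_{i=0}^{r-1}(m_i^2-i^2)>0.
\]
Put $N=\sum_jN_j$.

For $\omega\in\Lambda$ let $\eta(\omega)=\zeta(u+\omega)-\zeta(u)$. A function has \emph{multiplier} $\chi$ if $f(u+\omega)=\chi(\omega)f(u)$ for all $\omega\in\Lambda$. By Legendre's relation every character of $\Lambda$ has the form
\[
\chi_{\alpha,p}(\omega)=\exp[p\,\omega-\alpha\,\eta(\omega)],
\]
where $(\alpha,p)$ is unique up to the addition of $(\omega',\eta(\omega'))$, $\omega'\in\Lambda$. So $\alpha\in E$ is well defined, as is $\kappa:=p-\zeta(\alpha)$ when $\alpha\ne0$, and $\chi_{\alpha,p}$ is the multiplier of $\re^{\kappa u}\Phi(u;\alpha)$. By the Riemann--Roch theorem, the functions with a given multiplier and with poles bounded by a positive divisor form a space whose dimension is the degree of the divisor.

Fix an ordinary point $u_0$. Let $Y(u)$ be the Wronskian matrix of solutions of $H\psi=B\psi$ with $Y(u_0)=I$. Then $\det Y=1$ and $Y(u+\omega)=Y(u)X_\omega$, where the matrices $X_\omega$ commute and are entire in $B$. Near any $B_0$, take logarithms of $X_\omega$ for two generators of $\Lambda$ by the holomorphic functional calculus. Legendre's relation then gives commuting holomorphic matrices $A(B),C(B)$ with
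\begin{equation}\label{AC}
X_\omega=\exp[\omega\,C-\eta(\omega)A].
\end{equation}
They commute with every matrix that commutes with the $X_\omega$. Their joint eigenvalues $(\alpha_i,p_i)$, $i=1,\dots,r$, describe the Floquet multipliers, and are holomorphic in a root of $B-B_0$. Since $\det X_\omega=1$, the trace of $A$ is a constant $\omega'\in\Lambda$, and $\tr C=\eta(\omega')$.

\subsection{Large values of the spectral parameter}

The next proposition is a standard consequence of Burchnall--Chaundy theory. We include the proof because convergence matters below.

\begin{proposition}\label{prop:large}
Put $B=k^r$. For large $|k|$ there is a solution with $\psi'/\psi=k+O(k^{-1})$, whose multiplier is given by convergent series
\[
\alpha=N/k+O(k^{-2}),\qquad p=k+O(k^{-1}).
\]
The $r$ values of $k$ give the $r$ pairs $(\alpha_i,p_i)$.
\end{proposition}

\begin{proof}
The Riccati equation for $v=\psi'/\psi$ has a formal solution $v=k-q_2/(rk)+\cdots$ with elliptic coefficients. For the corresponding formal $\psi$, write $Q\psi=\lambda\psi$ with $\lambda=k^{r'}+\cdots$, where $r'$ is the order of $Q$. Since $H(\lambda\psi)=k^r\lambda\psi$, inspection of the first nonconstant coefficient shows that $\lambda$ is independent of $u$.

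Modulo $H-B$, the operator $Q$ acts on $(\psi,\dots,\psi^{(r-1)})$ by a matrix $\widehat Q(u,B)$ that is elliptic in $u$ and polynomial in $B$. Its eigenvalues are the series $\lambda(\epsilon k)$, $\epsilon^r=1$, which are distinct because $r'$ is prime to $r$. So $\lambda(k)$ is algebraic in $B$, and converges. The eigenvector $(1,v,\dots)$ is proportional to a nonzero column of the adjugate of $\widehat Q-\lambda$. Hence $v$ is a quotient of two convergent series, and it converges for large $|k|$, uniformly on compact sets that avoid finitely many points of $E$.

The integral of $v$ around a pole lies in $2\pi\ri\Z$ for all large $k$, so $q_2$ has no residues. Thus $-q_2/r=\sum_jN_j\wp(u-u_j)+c$ for a constant $c$. Integrating $v$ along two generators $\omega$ of $\Lambda$ gives
\[
p\,\omega-\alpha\,\eta(\omega)=k\omega+[c\,\omega-N\eta(\omega)]/k+O(k^{-2}).
\]
This yields the expansions. As $N\neq0$, the $r$ multipliers so obtained are distinct.
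\end{proof}

\section{The residue matrix and the covering}\label{sec:matrix}

At $u_j$ choose the solutions $\psi_i=t^{m_i}(1+\cdots)$, $0\le i<r$, in which the powers $t^{m_a}$ with $a>i$ are absent. Their coefficients are polynomials in $B$, because the Frobenius recurrence divides only by values of the indicial polynomial. For a vector of functions $f=(f_0,\dots,f_{r-1})$, put $W_0[f]=f_0$ and
\[
W_i[f]=\frac1{\mathrm{Wr}(\psi_0,\dots,\psi_{i-1})}
\det\begin{pmatrix}\psi_0&\cdots&\psi_{i-1}&f_0\\ \vdots&&\vdots&\vdots\\ \psi_0^{(i)}&\cdots&\psi_{i-1}^{(i)}&f_i\end{pmatrix},\qquad 0<i<r.
\]
The leading coefficient of the Wronskian in the denominator is a Vandermonde determinant in the exponents. Hence $W_i[f]=f_i+\sum_{a<i}c_{ia}f_a$, where $c_{ia}=O(t^{a-i})$ has Laurent coefficients polynomial in $B$. On the vector $(\psi_a,\psi_a',\dots)$, the value of $W_i$ is zero if $a<i$, and has order exactly $m_a-i$ if $a\ge i$. So the $W_i$ turn the Wronskian matrix of $\psi_0,\dots,\psi_{r-1}$ into $\diag(t^{m_i-i})$ times an invertible holomorphic matrix. It follows that
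\begin{equation}\label{local}
Y^{-1}f\text{ is holomorphic at }u_j\iff W_i[f]=O(t^{m_i-i})\text{ for all }i.
\end{equation}

\begin{definition}
For a character $\chi$, let $\mathcal F_\chi$ be the space of vectors $f$ with multiplier $\chi$ that are holomorphic away from the poles of $H$ and satisfy $f_i=O(t^{m_0-i})$ at each $u_j$. The \emph{residue matrix} $M_\chi(B)$ represents, in a basis independent of $B$, the map that sends $f\in\mathcal F_\chi$ to the coefficients of $t^e$ in $W_i[f]$, for all $j$ and $i$ and for $m_0-i\le e<m_i-i$.
\end{definition}

This matrix is polynomial in $B$. It is square, of order $d=\sum_j\sum_i(i-m_0)=\sum_j\sum_i(m_i-m_0)$. When $\chi=\chi_{\beta,\zeta(\beta)}$ with $\beta\notin\Lambda$, a basis for the $i$th component consists of the functions $\partial^a\Phi(u-u_j;\beta)$, $0\le a<i-m_0$.

\begin{proposition}\label{prop:coker}
Let $\chi=\chi_{\beta,p}$, and let $\mathcal O$ be the ring of holomorphic germs at $B_0\in\C$. Over $\mathcal O$, the matrices $M_\chi(B)$ and $\sigma(A(B)-\beta)$ have isomorphic cokernels. In particular, $\det M_\chi$ and $\prod_i\sigma(\alpha_i-\beta)$ vanish to the same order at $B_0$.
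\end{proposition}

\begin{proof}
Enlarge $\mathcal F_\chi$ to a space $\mathcal F^+$ of dimension $d+r$, by allowing a simple pole at $u_0$ in each component. On $\mathcal F^+\otimes\mathcal O$ consider two maps. The map $\rho_1$, with values in $\mathcal O^d$, takes the same coefficients as $M_\chi$. The map $\rho_2$, with values in $\mathcal O^r$, takes the residue at $u_0$. The second is onto, with kernel $\mathcal F_\chi\otimes\mathcal O$. So $(\rho_1,\rho_2)$ has the same cokernel as $M_\chi$.

By \eqref{AC} and \eqref{local}, the kernel of $\rho_1$ consists of the vectors $f=Yz$ for which $z$ has at most simple poles on $u_0+\Lambda$, has no other poles, and satisfies
\[
z(u+\omega)=\exp[\omega(p-C)+\eta(\omega)(A-\beta)]\,z(u).
\]
At $B=B_0$ these $z$ form a space of dimension at most $r$. To see this, make the commuting multipliers triangular, and use the fact that the corresponding scalar space has dimension one. Hence $\rho_1$ is onto at $B_0$, and therefore over $\mathcal O$, and its kernel is a free direct summand of rank $r$. The kernel contains the vectors given by
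\[
z(u)=\re^{(p-C)u}\,\frac{\sigma(u-u_0+A-\beta)}{\sigma(u-u_0)}\,\xi,\qquad\xi\in\mathcal O^r.
\]
The matrix applied to $\xi$ is invertible at $B_0$ for generic $u$, so these vectors make up the whole kernel. On them $\rho_2$ equals $\re^{(p-C)u_0}\sigma(A-\beta)\xi$. Thus $(\rho_1,\rho_2)$ also has the same cokernel as $\sigma(A-\beta)$.
\end{proof}

By proposition~\ref{prop:large}, no $\alpha_i$ is congruent to $\beta$ for large $B$, so $\det M_\chi$ is not the zero polynomial. Let $D_\beta(B)$ be its monic multiple. By proposition~\ref{prop:coker}, it depends only on $\beta\in E$, and it vanishes at $B$ exactly when $\beta$ is one of the points $\alpha_i(B)$.

\begin{theoremA}
Let $H$ be any finite-band operator of order $r\ge2$ with elliptic coefficients, as in \S\,\ref{sec:ops}.
\begin{enumerate}
\item The polynomial $D_0$ has degree $N-1$, and
\begin{equation}\label{trace}
\sum_{i=1}^r\kappa_i\,\rd\alpha_i=-\rd\log D_0(B).
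\end{equation}
\item For $\beta\ne0$ in $E$, the polynomial $D_\beta$ has degree $N$. If the $\alpha_i$ are represented so that their sum is zero, then
\begin{equation}\label{product}
\frac{D_\beta(B)}{D_0(B)}=-N^r\prod_{i=1}^r\frac{\sigma(\beta-\alpha_i)}{\sigma(\beta)\,\sigma(-\alpha_i)}.
\end{equation}
\item For all but finitely many $B$, the points $\alpha_i\in E$ are distinct and nonzero. For such $B$, and $\chi=\chi_{\alpha_i,\zeta(\alpha_i)}$, the adjugate of $M_\chi(B)$ has rank one. If $f\in\mathcal F_\chi$ is any of its nonzero columns, then
\[
\kappa_i=(f_1-f_0')/f_0,
\]
and $\re^{\kappa_iu}f_0$ is a solution of $H\psi=B\psi$ in Hermite--Krichever form.
\end{enumerate}
\end{theoremA}

\begin{proof}
(1) The left-hand side of \eqref{trace} is single-valued in $B$. Near $B_0$ it equals
\[
\sum_ip_i\,\rd\alpha_i-\rd\log\det\sigma(A).
\]
The first term is holomorphic in a root of $B-B_0$ and is single-valued, so it is holomorphic in $B$. By proposition~\ref{prop:coker}, the form $\sum_i\kappa_i\,\rd\alpha_i+\rd\log D_0$ is therefore holomorphic on $\C$. By proposition~\ref{prop:large}, $\kappa\,\rd\alpha=[(1-N)/k+O(k^{-2})]\,\rd k$. So at infinity the form is $[1-N+\deg D_0+o(1)]\,\rd B/B$. By Liouville's theorem it vanishes identically, and $\deg D_0=N-1$.

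(2) The product in \eqref{product} does not depend on the choice of representatives with sum zero. Locally it is a constant multiple of $\det\sigma(\beta-A)/\det\sigma(-A)$. So it is meromorphic on $\C$, with the same divisor as $D_\beta/D_0$. By proposition~\ref{prop:large} it is asymptotic to $-B/N^r$. Its quotient by $D_\beta/D_0$ is entire, without zeros and of polynomial growth, hence constant. Comparing leading terms gives \eqref{product} and the degree.

(3) The exceptional values of $B$ form an analytic subset of $\C$, which is bounded by proposition~\ref{prop:large}, hence finite. For other $B$, proposition~\ref{prop:coker} shows that $M_\chi(B)$ has corank one. If $\psi$ is the solution with multiplier $\chi_{\alpha_i,p_i}$, then by \eqref{local} the kernel is spanned by $f=\re^{-\kappa_iu}(\psi,\psi',\dots,\psi^{(r-1)})$. This gives the formula for $\kappa_i$. Finally, $f_0$ is a linear combination of the functions $\partial^a\Phi(u-u_j;\alpha_i)$.
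\end{proof}

Thus the curve of Floquet solutions is birational to the curve $D_\beta(B)=0$ in $\C\times E$, and the covering is the projection $(B,\beta)\mapsto\beta$, of degree $N$.

\section{Schr\"odinger operators}\label{sec:two}

\subsection{The residue form}

Now let $r=2$. Then $H=\partial^2-q$, with
\[
q=\sum_j\ell_j(\ell_j+1)\wp(u-u_j)+\text{const},\qquad N=\sum_j\ell_j(\ell_j+1)/2,\qquad n:=\sum_j\ell_j.
\]
The exponents at $u_j$ are $-\ell_j$ and $\ell_j+1$.

We recall the classical description of the spectral curve; cf.\ Maier (2008, \S\,2). The equation $F'''=4(q+B)F'+2q'F$ has a unique solution $F(u,B)$ that is elliptic in $u$ and monic polynomial in $B$, of least possible degree $g$. The operator $U=\frac12F'-F\partial$ acts on the solutions of $H\psi=B\psi$. It has trace zero and commutes with translation by $\Lambda$. Moreover
\[
U^2=\tfrac14F'^2-\tfrac12FF''+(q+B)F^2=:L(B),
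\]
a monic polynomial of degree $2g+1$ that is independent of $u$. By the minimality of $g$, the operator $U$ is nonzero for every $B$. To a point $(B,\nu)$ of the curve $\nu^2=L(B)$ one attaches the solution with $U\psi=\nu\psi$, that is, with $\psi'/\psi=(\frac12F'-\nu)/F$. Let $\alpha,p,\kappa$ refer to its multiplier. At infinity it is the solution of proposition~\ref{prop:large} with $k\sim-\nu/B^g$.

Let $\omega_0=0$, and let $\omega_1,\omega_2,\omega_3$ be half-periods with $\wp(\omega_\gamma)=e_\gamma$. Let $\varepsilon_0=1$, and let $\varepsilon_\gamma=\chi_{\omega_\gamma,\zeta(\omega_\gamma)}$ be the multiplier of $\sqrt{\wp-e_\gamma}$ for $\gamma\ne0$. At a root of $L$ there is one Floquet solution up to scale, the band-edge solution, and its multiplier is some $\varepsilon_\gamma$. Sorting the roots accordingly, with their multiplicities, gives a factorization $L=L_0L_1L_2L_3$ into monic polynomials.

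At $u_j$ put $w_j=\psi_0'/\psi_0=-\ell_j/t+\sum_{i\ge0}w_{j,i}t^i$. If $q=\sum_iq_{j,i}t^i$, the Riccati equation gives
\begin{equation}\label{ric}
(i-2\ell_j)\,w_{j,i}=q_{j,i-1}+\delta_{i1}B-\sum_{a+b=i-1}w_{j,a}w_{j,b},\qquad0\le i<2\ell_j.
\end{equation}
Only these coefficients are needed in the following definition.

\begin{definition}
For $\gamma=0,1,2,3$, let $\mathcal L_\gamma$ be the $n$-dimensional space of functions with multiplier $\varepsilon_\gamma$ that have poles of order at most $\ell_j$ at the $u_j$, and no others. The \emph{residue form} on $\mathcal L_\gamma$ is
\[
G_\gamma(f,\tilde f)=\langle f\tilde f\rangle,\qquad\text{where}\quad\langle\phi\rangle:=-\sum_j\Res_{u_j}w_j\,\phi\,\rd u.
\]
In any basis it is a symmetric $n\times n$ matrix, polynomial in $B$. Let $T_\gamma$ be the monic greatest common divisor of its minors of order $n-1$. (If $n=1$, then $T_\gamma=1$.)
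\end{definition}

\begin{proposition}\label{prop:G}
The matrices $G_\gamma$ and $M_{\varepsilon_\gamma}$ have isomorphic cokernels over $\C[B]$. For each $B$, the map $(f_0,f_1)\mapsto f_0$ is an isomorphism from the kernel of $M_{\varepsilon_\gamma}$ to that of $G_\gamma$.
\end{proposition}

\begin{proof}
The matrix $M_{\varepsilon_\gamma}$ sends $(f_0,f_1)$, with $f_0\in\mathcal L_\gamma$, to the class of $(f_1-w_jf_0)_j$ in
\[
\mathcal T=\bigoplus_jt^{-\ell_j-1}\C[[t]]\big/t^{\ell_j}\C[[t]].
\]
The admissible $f_1$ embed in $\mathcal T$, independently of $B$, as a subspace of codimension $n$. Pair $(\phi_j)\in\mathcal T$ with $\tilde f\in\mathcal L_\gamma$ by $\sum_j\Res\phi_j\tilde f\,\rd u$. This maps $\mathcal T$ onto the dual of $\mathcal L_\gamma$, because an $\tilde f$ orthogonal to $\mathcal T$ is holomorphic and has zeros, and so vanishes. By the residue theorem, the pairing annihilates the subspace of the $f_1$. The quotient of $\mathcal T$ by that subspace is therefore the dual of $\mathcal L_\gamma$, and the induced map on $f_0$ is $G_\gamma$.
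\end{proof}

\subsection{The general form of Theorem L}

Write $D_\gamma$ for $D_{\omega_\gamma}$. By proposition~\ref{prop:G}, it is the monic multiple of $\det G_\gamma$.

\begin{theoremB}
Let $q$ be any nonconstant elliptic finite-band potential, on any elliptic curve.
\begin{enumerate}
\item The invariant factors of $G_\gamma$ are $T_\gamma$ and $L_\gamma T_\gamma$, apart from factors equal to $1$. The polynomials $D_\gamma=L_\gamma T_\gamma^2$, $\gamma=0,1,2,3$, are pairwise coprime, of degrees $N-1,N,N,N$.
\item For $\gamma=1,2,3$,
\[
\wp(\alpha)=e_\gamma+\frac1{N^2}\frac{L_\gamma T_\gamma^2}{L_0T_0^2},\qquad
\wp'(\alpha)=\frac2{N^3}\frac{T_1T_2T_3}{L_0^2T_0^3}\,\nu.
\]
\item The hyperelliptic reduction is
\[
\frac{\rd x_0}{y_0}=\rd\alpha=\frac N2\,\frac{P(B)\,\rd B}\nu,\qquad P=\frac{D_\gamma'D_0-D_\gamma D_0'}{T_0T_1T_2T_3}\quad(\gamma=1,2,3),
\]
and $P$ is a monic polynomial of degree $g-1$. At a root of any $L_\gamma T_\gamma$, $\gamma=0,1,2,3$,
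\begin{equation}\label{ordP}
\ord P=\ord(L_\gamma T_\gamma)-1.
\end{equation}
\item The exponent is $\kappa=-\nu D_0'/(NPD_0)$. If $N>1$, then
\begin{equation}\label{K}
\kappa=-\frac{N-1}N\frac{K}{L_0T_0}\,\nu,\qquad K=\frac{L_0'T_0+2L_0T_0'}{(N-1)P},
\end{equation}
and $K$ is a monic polynomial prime to $L_0T_0$.
\end{enumerate}
\end{theoremB}

\begin{proof}
Work over the ring $\mathcal O$ of germs at $B_0$. Since $U(B_0)$ is nonzero and has trace zero, it has a cyclic vector. So $U$ is conjugate over $\mathcal O$ to $\left(\begin{smallmatrix}0&L\\1&0\end{smallmatrix}\right)$, and its commutant is $\mathcal O[U]$. Hence
\[
A=a_0+aU,\quad C=c_0+cU,\qquad\alpha=a_0+a\nu,\quad p=c_0+c\nu,
\]
where $a,c\in\mathcal O$, and where $2a_0\in\Lambda$ and $c_0=\frac12\eta(2a_0)$ are constants.

(1) Suppose that $L(B_0)\ne0$. Then $\sigma(A-\omega_\gamma)$ is diagonalizable over $\mathcal O$, with entries $\sigma(a_0\pm a\nu-\omega_\gamma)$. The two arguments add up to a period, so both entries vanish to the same order, namely the order of $\sigma(\alpha-\omega_\gamma)$.

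Suppose that $L(B_0)=0$. Then $U(B_0)$ is nilpotent. So $\sigma(A-\omega_\gamma)$ is invertible unless $a_0\equiv\omega_\gamma$, that is, unless $B_0$ is a root of $L_\gamma$. In that case it is $aU$ times an invertible matrix, and its invariant factors are $a$ and $aL$.

By propositions \ref{prop:coker} and \ref{prop:G}, these are the local invariant factors of $G_\gamma$. In both cases at most one $\gamma$ contributes at $B_0$. This proves (1), the degrees being given by Theorem A.

(2) With $\alpha_1=-\alpha_2=\alpha$, formula \eqref{product} becomes $D_\beta/D_0=N^2[\wp(\alpha)-\wp(\beta)]$, which gives $\wp(\alpha)$. The identity $\wp'^2=4\prod_\gamma(\wp-e_\gamma)$ then gives $\wp'(\alpha)$ up to sign. The sign is fixed by $\wp'(\alpha)\sim-2k^3/N^3\sim2\nu B^{1-g}/N^3$.

(3) Define $P=(2/N)\,\nu\,\rd\alpha/\rd B$. Locally $P=(2/N)(a'L+\frac12aL')$, so $P$ is entire. Also $P\sim B^{g-1}$ by proposition~\ref{prop:large}. The stated quotient follows by differentiating the formula for $\wp(\alpha)$ and dividing by $\wp'(\alpha)$. If $L(B_0)\ne0$, then \eqref{ordP} holds because $\ord T_\gamma=\ord\sigma(\alpha-\omega_\gamma)$. If $L(B_0)=0$, it holds because $a'L+\frac12aL'$ has order $\ord a+\ord L-1$.

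(4) The two terms of \eqref{trace} are equal, so $\kappa\,\rd\alpha=-\frac12\rd\log D_0$. This gives both formulas for $\kappa$. It remains to locate the poles of $\kappa/\nu=c+[c_0-\zeta(a_0+a\nu)]/\nu$. If $L(B_0)\ne0$, it has a pole of order exactly $\ord T_0$. If $L(B_0)=0$ and $a_0\notin\Lambda$, then $c_0=\zeta(a_0)$, and $\zeta(a_0+z)-\zeta(a_0)$ is odd and holomorphic in $z$, so there is no pole. If $L(B_0)=0$ and $a_0\in\Lambda$, it is $-1/(aL)$ plus a holomorphic function. So its denominator in lowest terms is $L_0T_0$, and $K$ is a polynomial prime to $L_0T_0$. It is monic because $\deg D_0=N-1$.
\end{proof}

For the Lam\'e equation, comparison with \eqref{thmL} identifies $T_\gamma$ and $K$ with Maier's twisted and theta-twisted polynomials, with the multiplicities that Theorem L requires. For every potential, the Floquet multipliers $\exp[\omega(\kappa+\zeta(\alpha))-\eta(\omega)\alpha]$, and with them the dispersion relation, are now explicit.

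If every $\ell_j$ equals $1$, then $G_\gamma$ is linear in $B$, and $D_\gamma$ is essentially the characteristic polynomial of one of the two matrices in Krichever's (1980) Lax pair. In general $G_\gamma$ has order $\sum_j\ell_j$, while the degree $N$ is quadratic in the $\ell_j$.

\section{The Heun and Lam\'e equations}\label{sec:heun}

In this section
\begin{equation}\label{heun}
q=\sum_{j=0}^3\ell_j(\ell_j+1)\wp(u-\omega_j),
\end{equation}
where the $\ell_j$ are non-negative integers, not all zero. Sums over poles run over the $j$ with $\ell_j>0$. These potentials are finite-band, and by uniqueness $F$ is even in $u$.

We need the known value of $g$ (Takemura 2006, \S\S\,4 and 6). \emph{It does not depend on the lattice, and if the $\ell_j$ are arranged so that $\ell_0\ge\ell_1\ge\ell_2\ge\ell_3$, then}
\begin{equation}\label{genus}
g=\begin{cases}\max\{\ell_0,\ (\ell_0+\ell_1+\ell_2-\ell_3)/2\},&n\text{ even},\\ \max\{\ell_0,\ (n+1)/2\},&n\text{ odd}.\end{cases}
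\end{equation}

\subsection{Simple roots}

The generic simplicity of the band edges themselves is treated by Takemura (2006, \S\,3). The next proposition includes the twisted polynomials. Its proof locates all the branch points of the covering near a trigonometric limit.

\begin{proposition}\label{prop:simple}
Let $\Lambda=\Z+\tau\Z$, with the half-periods labelled in any fixed way. There is an arc in the upper half-plane such that, for $\tau$ on this arc, each $L_\gamma T_\gamma$ has only simple roots.
\end{proposition}

\begin{proof}
A translation by a half-period does not change the multipliers. After such a translation and a change of basis of $\Lambda$, we may assume that $\ell_0\ge\ell_1\ge\ell_2\ge\ell_3$, with the poles at $0,\frac12,\frac\tau2,\frac{1+\tau}2$ in this order. Take $\tau=\ri h$ with $h\to+\infty$. By \eqref{ordP}, it suffices to show that for large $h$, no root of $P$ is a root of any $D_\gamma$.

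\emph{Step 1: the limiting potentials.} Put $V_{a,b}=\pi^2[a(a+1)\csc^2\pi u+b(b+1)\sec^2\pi u]$. Then, with a constant $c_\tau$,
\[
q=c_\tau+\sum_{i\in\Z}\bigl[V_{\ell_0,\ell_1}(u+i\tau)+V_{\ell_2,\ell_3}(u-\tau/2+i\tau)\bigr].
\]
In this proof define $k$ by $B+c_\tau=-\pi^2k^2$, $\operatorname{Re}k>0$.

For $a\ge b\ge0$ and $a\ge1$, the Darboux transformation $\partial-\pi(a\cot\pi u-b\tan\pi u)$ carries solutions for $V_{a-1,\max(b-1,0)}$ to solutions for $V_{a,b}$. The function $a\cot\pi u-b\tan\pi u$ tends to $\mp\ri(a+b)$ as $\operatorname{Im}u\to\pm\infty$. By induction, the solution of $\psi''=(V_{a,b}-\pi^2k^2)\psi$ that is asymptotic to $\re^{-\pi\ri ku}$ as $\operatorname{Im}u\to-\infty$ is asymptotic to $R_{a,b}(k)\,\re^{-\pi\ri ku}$ as $\operatorname{Im}u\to+\infty$, where
\[
R_{a,b}(k)=\prod_{j\in[a+b]\cup[a-b-1]}\frac{k-j}{k+j},\qquad[x]:=\{x,x-2,x-4,\dots\}\cap\Z_{>0}.
\]
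Write $R=R_{\ell_0,\ell_1}R_{\ell_2,\ell_3}=\prod_{j\in S}[(k-j)/(k+j)]^{b_j}$, with $b_j\in\{1,2\}$. The set $S$ is the disjoint union of $[\ell_0+\ell_1]$ and a second set, which is $[\max(\ell_0-\ell_1,\ell_2-\ell_3)-1]$ if $n$ is even, and $[\max(\ell_0-\ell_1-1,\ell_2+\ell_3)]$ if $n$ is odd. Comparison with \eqref{genus} shows that $S$ has exactly $g$ elements.

\emph{Step 2: the limit of the covering.} Introduce $Z=(Z_1,Z_2)$ by $\psi=Z_1+Z_2$, $\psi'=\pi\ri k(Z_2-Z_1)$. In these coordinates let $X_1,X_\tau$ be the transfer matrices from $u_*=(1-\tau)/4$ to $u_*+1$ and $u_*+\tau$. They commute. All estimates below are locally uniform in $k$. On the horizontal segment $q-c_\tau=O(\re^{-\pi h/2})$, so
\[
X_1=\diag(\re^{-\pi\ri k},\re^{\pi\ri k})+O(\re^{-\pi h/2}).
\]
On the vertical segment, with $y=\operatorname{Im}u$, the vector $\re^{-\pi ky}Z$ satisfies a linear system. Its matrix is $\diag(0,-2\pi k)$ plus a perturbation of size $O(|q-c_\tau|)$, whose integral is bounded as $h\to\infty$. The unperturbed propagator is a contraction for increasing $y$. By Gronwall's inequality, a change in the perturbation therefore changes the propagator by at most a constant times the $L^1$ norm of that change.

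So on each half of the segment we may replace $q-c_\tau$ by the single term $V_{a,b}$ centred there, with error $o(1)$. We may then cut that term off at a fixed large distance from its centre, with an error that is small uniformly in $h$. On the remaining free stretches the propagator tends to $\diag(1,0)$. Hence the propagator on that half tends to $\diag(R_{a,b},0)$, and
\[
\re^{-\pi kh}X_\tau\to\diag(R(k),0).
\]
Where $R(k)\ne0$, the matrix $X_\tau$ thus has a simple eigenvalue $\chi(\tau)=\re^{\pi kh}(R+o(1))$, with an eigenvector tending to $(1,0)$. In particular $L(B)\ne0$ there. The same vector is an eigenvector of $X_1$, with eigenvalue $\chi(1)=\exp[-\pi\ri k+O(\re^{-\pi h/2})]$. By Legendre's relation $2\pi\ri\alpha=\log\chi(\tau)-\tau\log\chi(1)$. Therefore
\begin{equation}\label{limit}
\re^{2\pi\ri\alpha}\to R(k)\quad\text{locally uniformly on }\{\operatorname{Re}k>0\}\setminus S.
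\end{equation}

\emph{Step 3: the branch points.} The function $R'/R=\sum_{j\in S}2jb_j/(k^2-j^2)$ has a zero in each of the $g-1$ intervals between consecutive elements of $S$. By \eqref{limit} and Hurwitz's theorem, for large $h$ there is a zero of $\rd\alpha/\rd k$ near each of them. This accounts for all $g-1$ roots of $P$. At the zeros of $R'/R$ just found, $k$ is real and positive, so $0<|R|<1$. At a half-period, however, $|\re^{2\pi\ri\alpha}|$ is an integer power of $\re^{\pi h}$. So for large $h$ no root of $P$ lies over a half-period or over $0$, as required.
\end{proof}

\subsection{Hankel determinants}

Call $s=(s_0,s_1,s_2,s_3)$ \emph{admissible} if $s_j\in\{\ell_j,\ell_j-1\}$ for each $j$ and $|s|=\sum_js_j$ is even. Put
\[
\varphi_s=\prod_{j=1}^3(\wp-e_j)^{-s_j/2},\qquad\Delta_s(B)=\det\bigl[\langle\varphi_s^2\,\wp^{a+b}\rangle\bigr]_{0\le a,b\le|s|/2},
\]
an empty determinant being $1$. The eight admissible $s$ form four pairs $\{s,s^*\}$, where $s_j+s_j^*=2\ell_j-1$. The functions $\varphi_s$ and $\varphi_{s^*}$ have the same multiplier and opposite parity, and each $\varepsilon_\gamma$ belongs to one pair. The functions $\varphi_s\wp^a$, $0\le a\le|s|/2$, and their counterparts for $s^*$, together form a basis of $\mathcal L_\gamma$. Since $w_j$ is odd in $t$, the even and odd subspaces are orthogonal for $G_\gamma$. Hence $D_\gamma$ is proportional to $\Delta_s\Delta_{s^*}$.

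Let $\delta(s)=\sum_j\delta_j$, where $\delta_j=\ell_j$ if $s_j=\ell_j$, and $\delta_j=-\ell_j-1$ otherwise. Since $\delta(s)+\delta(s^*)=-4$, each pair has a member with $\delta<0$.

\begin{theoremC}
Let $q$ be the potential \eqref{heun}. Let $\{s,s^*\}$ be the pair belonging to $\varepsilon_\gamma$, labelled so that $\delta(s)<0$. On every elliptic curve, and up to nonzero constant factors,
\[
T_\gamma=\Delta_s,\qquad L_\gamma T_\gamma=\Delta_{s^*}.
\]
For all but finitely many values of the modulus $(e_2-e_3)/(e_1-e_3)$, the polynomial $L\,T_0T_1T_2T_3$ has only simple roots.
\end{theoremC}

\begin{proof}
First let $\tau$ lie on the arc of proposition~\ref{prop:simple}, and let $B_0$ be a root of $T_\gamma$. Then $L(B_0)\ne0$, and $B_0$ is a double root of $D_\gamma$. The two eigenfunctions of $U$ are $\psi(u)$ and $\psi(-u)$, because $F$ is even. Their multipliers are $\varepsilon_\gamma(\omega)\re^{\pm\theta\omega}$ for some $\theta$. By \eqref{local} and proposition~\ref{prop:G}, the functions $f(u)=\re^{-\theta u}\psi(u)$ and $f(-u)$ are independent elements of the kernel of $G_\gamma$. So the kernel contains a nonzero even function and a nonzero odd one. Hence $\Delta_s$ and $\Delta_{s^*}$ both vanish at $B_0$, and each vanishes simply.

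A root of $L_\gamma$ is a simple root of $D_\gamma$. There the kernel is spanned by the band-edge solution, which is therefore even or odd. If it had the parity of $\varphi_s$, its order at $\omega_j$ would be congruent to $s_j$ modulo $2$, and so would equal $-\delta_j$. It would then have $\delta(s)<0$ zeros elsewhere in $E$, which is impossible. So the root belongs to $\Delta_{s^*}$. This proves the two formulas on the arc.

Now let $\tau$ be arbitrary. The coefficients of $\Delta_s$ and $\Delta_{s^*}$ are holomorphic in $\tau$. The sum of the two degrees is independent of $\tau$ by Theorem B, so neither leading coefficient ever vanishes. Make both polynomials monic. By analytic continuation, $\Delta_{s^*}=\Delta_s\tilde L_\gamma$ for all $\tau$, with polynomials $\tilde L_\gamma$ whose degrees add up to $2g+1$.

The matrix $G_\gamma$ is block diagonal, so each minor of order $n-1$ is a multiple of $\Delta_s$ or of $\Delta_{s^*}$. Hence $\Delta_s$ divides $T_\gamma$. Since $\Delta_s^2\tilde L_\gamma=T_\gamma^2L_\gamma$, it follows that $L_\gamma$ divides $\tilde L_\gamma$. The degrees of the $L_\gamma$ also add up to $2g+1$. So $L_\gamma=\tilde L_\gamma$ and $T_\gamma=\Delta_s$.

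Finally, the discriminant of $\Delta_{s^*}$ is a homogeneous rational function of $e_1,e_2,e_3$. It is nonzero on the arc, so it vanishes for only finitely many moduli. The four polynomials $L_\gamma T_\gamma$ are pairwise coprime by Theorem B.
\end{proof}

For the Lam\'e equation the entries are generated by a single recurrence. Write $x=\wp$, $y=\wp'$ and $\Pi=4x^3-g_2x-g_3$.

\begin{corollary}\label{cor:lame}
For equation \eqref{lame}, the moments $\mu_i=\langle x^i\rangle$ satisfy $\mu_0=\ell$ and, for $i\ge1$,
\begin{align*}
(2\ell+1-2i)\,\mu_i={}&\delta_{i1}B-\sum_{a=1}^{i-1}\mu_a\mu_{i-a}\\
&+\frac{g_2}4\bigl[S_{i-2}-(2i-3)\mu_{i-2}\bigr]+\frac{g_3}4\bigl[S_{i-3}-(2i-4)\mu_{i-3}\bigr],
\end{align*}
where $S_i=\sum_{a=0}^i\mu_a\mu_{i-a}$ and terms with a negative index are zero. Let $\rho$ be $1$ or $\Pi$ if $\gamma=0$, and let it be $x-e_\gamma$ or $\Pi/(x-e_\gamma)$ if $\gamma\ne0$. Then
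\[
\det\bigl[\langle\rho\,x^{a+b}\rangle\bigr]_{0\le a,b\le\lfloor(\ell-\deg\rho)/2\rfloor}
\]
is a nonzero constant times $T_\gamma$ if $\ell-\deg\rho$ is odd, and a nonzero constant times $L_\gamma T_\gamma$ if it is even.
\end{corollary}

\begin{proof}
The series $w=\psi_0'/\psi_0$ at $u=0$ is odd, so $w=\frac12y\,m(x)$ with $m$ a series in $1/x$. As $x$ is two-to-one near $u=0$, we have $\langle x^i\rangle=-\Res_{x=\infty}m\,x^i\,\rd x$. Thus $m=\sum_i\mu_ix^{-i-1}$. The Riccati equation becomes
\[
\tfrac12\Pi m'+\tfrac14\Pi'm+\tfrac14\Pi m^2=\ell(\ell+1)x+B,
\]
and the coefficient of $x^{1-i}$ gives the recurrence. In Theorem C we have $s_1,s_2,s_3\in\{0,-1\}$, so $\varphi_s^2$ is proportional to one of the polynomials $\rho$. If $\ell-\deg\rho$ is odd, then $s_0=\ell-1$, and $\delta(s)=-\ell-1-\deg\rho<0$.
\end{proof}

Two examples show how little computation is involved.
\begin{itemize}
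\item For the Lam\'e equation with $\ell=4$, one finds $\mu_1=\frac17B$ and $\mu_3=\frac2{5145}B^3+\frac1{420}g_2B+\frac23g_3$. The determinant for $T_0$ has the single entry
\[
\langle\Pi\rangle=4\mu_3-g_2\mu_1-4g_3=\tfrac8{5145}\bigl(B^3-\tfrac{343}4g_2B-\tfrac{1715}2g_3\bigr).
\]
With $L_0=B^3-52g_2B+560g_3$ and $P=B^3-\frac{91}4g_2B+\frac{175}2g_3$, formula \eqref{K} gives $K=B^2-\frac{196}3g_2$. Both results agree with Maier's tables.
\item For $q=6\wp(u)+2\wp(u-\omega_1)$, where $N=4$ and $g=2$, the pair belonging to $\varepsilon_0$ is $s=(1,1,-1,-1)$, $s^*=(2,0,0,0)$. From \eqref{ric},
\[
\Delta_s=\tfrac43\bigl(B+\tfrac{19}2e_1\bigr),\qquad\Delta_{s^*}=-\tfrac49(B-4e_1)\bigl(B+\tfrac{19}2e_1\bigr).
\]
Then \eqref{K} forces $P=B+\frac12e_1$ and $K=1$, so $\kappa=-3\nu/[4(B-4e_1)(B+\frac{19}2e_1)]$.
\end{itemize}

\section{Summary and final remarks}\label{sec:end}

The Hermite--Krichever covering of every elliptic finite-band operator $H$ has been expressed by a determinant formed from local data at the poles. In order two this extends Theorem L to all elliptic finite-band potentials and removes the elimination from it. For the Heun and Lam\'e equations, one Hankel determinant gives each twisted spectral polynomial.

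Some questions are not settled here. For $r>2$, an individual exponent $\kappa_i$ is obtained from an adjugate matrix, and only the sum \eqref{trace} is expressed through $D_0$. Theorem C does not assert that the roots of the theta-twisted polynomial $K$ are generically simple. Finally, Maier's conjecture on the Cohn polynomials is a separate problem. Its degree formulas were proved by Eremenko, Gabrielov, Mondello \& Panov (2022), and we make no claim about its irreducibility assertion.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\small
\item Chen, Z., Kuo, T.-J. \& Lin, C.-S. 2019 The geometry of generalized Lam\'e equation, I. \emph{J. Math. Pures Appl.} \textbf{127}, 89--120. (arXiv:1708.05306.)
\item Chou, Y.-C., Wang, C.-L. \& Wu, P.-S. 2026 A theory of generalized Lam\'e curves. arXiv:2604.21880.
\item Eilbeck, J. C., Enolski, V. Z. \& Previato, E. 2007 Spectral curves of operators with elliptic coefficients. \emph{SIGMA} \textbf{3}, 045.
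\item Eremenko, A., Gabrielov, A., Mondello, G. \& Panov, D. 2022 Moduli spaces for Lam\'e functions and Abelian differentials of the second kind. \emph{Commun. Contemp. Math.} \textbf{24}. (arXiv:2006.16837.)
\item Etingof, P. \& Rains, E. 2011 On algebraically integrable differential operators on an elliptic curve. \emph{SIGMA} \textbf{7}, 062.
\item Friedman, R., Morgan, J. W. \& Witten, E. 1999 Vector bundles over elliptic fibrations. \emph{J. Algebraic Geom.} \textbf{8}, 279--401.
\item Gesztesy, F. \& Weikard, R. 1996 Picard potentials and Hill's equation on a torus. \emph{Acta Math.} \textbf{176}, 73--107.
\item Griffiths, P. \& Harris, J. 1978 On Cayley's explicit solution to Poncelet's porism. \emph{Enseign. Math.} \textbf{24}, 31--40.
\item Krichever, I. M. 1980 Elliptic solutions of the Kadomtsev--Petviashvili equation and integrable systems of particles. \emph{Funct. Anal. Appl.} \textbf{14}, 282--290.
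\item Lin, C.-S. \& Wang, C.-L. 2017 Mean field equations, hyperelliptic curves and modular forms: II. \emph{J. \'Ec. polytech. Math.} \textbf{4}, 557--593.
\item Maier, R. S. 2008 Lam\'e polynomials, hyperelliptic reductions and Lam\'e band structure. \emph{Phil. Trans. R. Soc.} A \textbf{366}, 1115--1153. (arXiv:math-ph/0309005.)
\item Takemura, K. 2005 The Heun equation and the Calogero--Moser--Sutherland system IV: the Hermite--Krichever Ansatz. \emph{Commun. Math. Phys.} \textbf{258}, 367--403. (arXiv:math/0406141.)
\item Takemura, K. 2006 The Heun equation and the Calogero--Moser--Sutherland system V: generalized Darboux transformations. \emph{J. Nonlinear Math. Phys.} \textbf{13}, 584--611. (arXiv:math/0508093.)
\item Takemura, K. 2009 The Hermite--Krichever Ansatz for Fuchsian equations with applications to the sixth Painlev\'e equation and to finite-gap potentials. \emph{Math. Z.} \textbf{263}, 149--194. (arXiv:math/0504540.)
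\item Treibich, A. \& Verdier, J.-L. 1990 Solitons elliptiques. In \emph{The Grothendieck Festschrift}, vol.~III, pp.~437--480. Boston: Birkh\"auser.
\end{list}

\end{document}
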